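\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\def\bM{\overline M}
\def\bC{\mathbb{C}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bT{\mathbf{T}}
\def\fg{\mathfrak{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{eg}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reflections and open GW invariants]{Reflections and open Gromov-Witten invariants for semi-Fano toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan and Lau which determines the genus zero open Gromov-Witten invariants of a compact semi-Fano toric surface. An explicit deformation of the almost complex structure, written in terms of $2\times2$ matrices, shows that these invariants are unchanged by the reflection in a toric $(-2)$-curve. By positivity of intersections, such reflections carry every class with non-zero invariant to a basic disk class. No closed Gromov-Witten invariant, obstruction bundle or wall-crossing factor has to be computed.
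\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a compact toric K\"ahler manifold and $\bT$ a regular fiber of its moment map. Mirror symmetry attaches to $X$ a function $W$, the {\em superpotential}. In the Floer-theoretic description due to Cho-Oh \cite{CO} and Fukaya-Oh-Ohta-Ono \cite{FOOO1}, the coefficients of $W$ are the {\em open Gromov-Witten invariants} $n_b$. Here $b\in\pi_2(X,\bT)$ has Maslov index two, and $n_b$ is the virtual number of stable holomorphic disks in the class $b$ whose boundary passes through a given point of $\bT$.

Each toric prime divisor $D_i$ determines a {\em basic disk class} $\beta_i$, and $n_{\beta_i}=1$ by \cite{CO}. If $X$ is Fano, no other class contributes. If $X$ is only {\em semi-Fano}, that is, if $-K_X$ is nef, then spheres of Chern number zero can be attached to a disk, and the moduli spaces become obstructed. The first such case, the Hirzebruch surface $\bF_2$, was settled by Auroux \cite{A} and by Fukaya-Oh-Ohta-Ono \cite{FOOO2}. Lau, Leung and Wu \cite{LLW2} treated toric Calabi-Yau surfaces, and Chan and Lau \cite{CL} found the answer for all compact semi-Fano toric surfaces.

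The aim of this paper is to prove the theorem of Chan and Lau by a simpler method. From now on $X$ is a compact semi-Fano toric surface, and its toric prime divisors are numbered cyclically.

\begin{defn}[\cite{CL}]\label{def_ad}
A class $b\in\pi_2(X,\bT)$ is {\em admissible} if it is a basic disk class, or if
$$b=\beta_i+\sum_{k=p}^q s_kD_k,$$
where
\begin{enumerate}[(1)]
\item $D_p,\ldots,D_q$ is a chain of toric $(-2)$-curves and $p\le i\le q$;
\item the $s_k$ are integers which, with $s_{p-1}=s_{q+1}=0$, satisfy $s_k-s_{k-1}\in\{0,1\}$ for $p\le k\le i$ and $s_k-s_{k-1}\in\{0,-1\}$ for $i<k\le q+1$.
\end{enumerate}
\end{defn}

In other words, the multiplicities are non-negative, they drop by $0$ or $1$ at each step away from $D_i$, and they are at most $1$ at both ends.

\begin{thm}[Chan-Lau {\cite[Theorem 1.2]{CL}}]\label{thmGW}
Let $X$ be a compact semi-Fano toric surface, and let $b\in\pi_2(X,\bT)$ have Maslov index two. Then $n_b=1$ if $b$ is admissible, and $n_b=0$ if it is not. Hence
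$$W=\sum_{b\ \mathrm{admissible}}Z_b,$$
where $Z_b$ is the monomial \eqref{Z_b}.
\end{thm}

We deduce this from a symmetry. For a toric prime divisor with $D_k^2=-2$, define the reflection
$$r_k:\pi_2(X,\bT)\to\pi_2(X,\bT),\qquad r_k(b)=b+(b\cdot D_k)D_k.$$

\begin{thm}\label{thmRefl}
If $D_k^2=-2$, then $n_{r_k(b)}=n_b$ for every class $b$ of Maslov index two.
\end{thm}

The reason is that the toric complex structure $J_0$ lies on a path $J_t$ of almost complex structures in which $J_t$ and $J_{-t}$ are isomorphic, by a diffeomorphism which fixes $\bT$ and acts on classes as $r_k$. Granting this, we can reflect any class with $n_b\neq0$ until it meets every toric divisor non-negatively, and at that point it is basic. So $n_b$ is $1$ on the orbits of the basic classes and $0$ elsewhere. These orbits consist exactly of the admissible classes.

The proof in \cite{CL} passes to an auxiliary toric surface. It converts $n_b$ into a closed invariant by comparing Kuranishi structures \cite{C,LLW}, applies the blowup formula of Hu and Gathmann \cite{H,G}, and obtains the values from the local computation of Bryan and Leung \cite{BL}. Chan, Lau, Leung and Tseng \cite{CLLT} later proved a formula valid in all dimensions, using Seidel representations and the toric mirror theorem. Bardwell-Evans, Cheung, Hong and Lin \cite{BCHL} recomputed the superpotentials of the surfaces by tropical counting. None of these tools is needed below. Our only enumerative input is $n_{\beta_i}=1$, and our only analytic inputs are Gromov compactness and the standard invariance properties of virtual counts.

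Several ingredients come from earlier work. The closest antecedents are \cite{A,FOOO2}, where $\bF_2$ is deformed to $\bP^1\times\bP^1$ and its invariants are found by wall-crossing in \cite{A} and with the help of quantum cohomology in \cite{FOOO2}. The idea of carrying disk counts along a deformation which removes the $(-2)$-curve is theirs. Sun \cite{Sun} applied it to chains of $(-2)$-curves, taking Theorem \ref{thmGW} as input. Our family $J_t$ is a cut-off version of Atiyah's simultaneous resolution of a node \cite{At}, in the matrix form due to Grothendieck and Brieskorn (see \cite{Sl}), and our diffeomorphism is a model of the Dehn twist (see \cite{Se}). Simplifying a class by reflections is also familiar from the Cremona symmetry of closed Gromov-Witten invariants \cite{GP}. What we add is the observation that the symmetry $t\mapsto-t$ already determines all the $n_b$.

Section \ref{Review} fixes notation and states the facts that we quote. Section \ref{sec_GW} contains the proofs.

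\section{Superpotentials of toric surfaces}\label{Review}

\subsection{A short review of toric surfaces}
We refer to \cite{F,CO} for the following. Let $\omega$ be the toric K\"ahler form of $X$ and $J_0$ its complex structure. Let $v_1,\ldots,v_d$ be the primitive generators of the rays of the fan in cyclic order, and $D_1,\ldots,D_d$ the corresponding divisors, with indices taken modulo $d$. Neighboring divisors meet transversally in one point, other pairs are disjoint, and
\begin{equation}\label{fan}
v_{j-1}+v_{j+1}=-(D_j^2)\,v_j.
\end{equation}
The semi-Fano condition says that $D_j^2\ge-2$ for all $j$. By a $(-2)$-curve we always mean a $D_j$ with $D_j^2=-2$. The complement of the $D_j$ is $(\bC^*)^2$, in which $\bT$ is a level set of $(|z_1|,|z_2|)$.

The group $\pi_2(X,\bT)\cong H_2(X,\bT;\bZ)$ is free abelian on the basic disk classes $\beta_1,\ldots,\beta_d$, and $\beta_i\cdot D_j=\delta_{ij}$. The Maslov index is
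\begin{equation}\label{maslov}
\mu(b)=2\sum_{j=1}^d b\cdot D_j.
\end{equation}
In particular $\mu(D_j)=2(D_j^2+2)\ge0$, and each $r_k$ preserves $\mu$.

\subsection{Open Gromov-Witten invariants}
Orient $\bT$ and give it the spin structure coming from the torus action. For an $\omega$-tame almost complex structure $J$, a {\em stable $J$-disk} is a stable $J$-holomorphic map to $(X,\bT)$ from a genus zero nodal curve with one boundary component. No interior marked points will be used.

Let $\mu(b)=2$, and let $\bM_1(b;J)$ be the moduli space of stable $J$-disks in the class $b$ with one boundary marked point. It is a compact space with an oriented Kuranishi structure of dimension two, whose boundary consists of the stable disks having a boundary node \cite{FOOO,FOOO3}. We say that $J$ is {\em good for $b$} if no element of $\bM_1(b;J)$ has a boundary node. In that case evaluation at the marked point defines
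$$n_b(J):=\mathrm{ev}_*[\bM_1(b;J)]^{\mathrm{vir}}\in H_2(\bT;\bQ)\cong\bQ.$$
This number is independent of auxiliary choices, and it vanishes if the moduli space is empty. The structure $J_0$ is good for every such $b$ (this is reproved in Section \ref{sec_refl}), and the invariant of \cite{FOOO1,CL} is $n_b:=n_b(J_0)$.

We use four standard facts. The first three have nothing to do with toric geometry.

\begin{enumerate}[(F1)]
\item {\em Gromov compactness} (\cite{Fr}, \cite[Section 7.1]{FOOO}). Let $J_\nu\to J$ in $C^\infty$, all being $\omega$-tame. Let $u_\nu$ be stable $J_\nu$-disks with bounded area and a bounded number of marked points. Then a subsequence converges to a stable $J$-disk, and all but finitely many of its terms have the same class as the limit.

\item {\em Cobordism invariance} (\cite{FOOO}, \cite[II, Section 9]{FOOO3}). If $J_t$ is a smooth path of $\omega$-tame structures, all good for $b$, then $n_b(J_t)$ is independent of $t$. Indeed, over a compact interval the union of the $\bM_1(b;J_t)$ is a compact oriented Kuranishi space whose only boundary is at the two ends.

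\item {\em Naturality.} Let $\phi$ be a diffeomorphism of $X$ which is the identity near $\bT$. If $J$ and $\phi_*J$ are both $\omega$-tame and $J$ is good for $b$, then $n_{\phi_*b}(\phi_*J)=n_b(J)$.

\item {\em Basic classes} (\cite{CO}, \cite[Section 11]{FOOO1}). We have $n_{\beta_i}=1$ for all $i$.
\end{enumerate}

Fact (F3) is transport of structure by $u\mapsto\phi\circ u$, and $\phi$ need not preserve $\omega$. The moduli space, its Kuranishi charts and its orientation are built from the operator $\bar\partial_J$ and the oriented spin submanifold $\bT$. The taming form serves only to provide energy bounds.

\subsection{The superpotential}
A point of the mirror of $X$ is a fiber $\bT$ together with a flat $U(1)$-connection $\nabla$ on it. One sets
\begin{equation}\label{Z_b}
Z_b(\bT,\nabla):=e^{-\omega(b)}\,\mathrm{Hol}_\nabla(\partial b)
\end{equation}
and $W:=\sum_{\mu(b)=2}n_bZ_b$. The formula for $W$ in Theorem \ref{thmGW} is therefore a restatement of the formula for $n_b$.

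\section{Disk counting and reflections}\label{sec_GW}

\subsection{A fact on \texorpdfstring{$(-2)$}{(-2)}-curves}

We begin with the deformation. Its construction involves no holomorphic disks.

\begin{prop}\label{twist}
Let $D\subset X$ be a $(-2)$-curve. There is a smooth family $J_t$, $|t|\le\epsilon$, of $\omega$-tame almost complex structures on $X$, equal to the toric structure at $t=0$, and for each $0<t\le\epsilon$ there is a diffeomorphism $\phi_t$ of $X$, such that
\begin{enumerate}[(1)]
\item $\phi_t$ is the identity near $\bT$;
\item $(\phi_t)_*J_t=J_{-t}$;
\item $(\phi_t)_*b=b+(b\cdot D)D$ for all $b\in\pi_2(X,\bT)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\em Step 1: coordinates near $D$.} Let $\fg\cong\bC^3$ be the space of traceless complex $2\times2$ matrices, with the norm $|B|^2=\tr(B^*B)$. For $t\in\bR$ consider the smooth complex surface
$$S_t=\{(\ell,B)\in\bP^1\times\fg:\ B\text{ acts on the line $\ell$ as multiplication by }t\}.$$
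The surface $S_0$ is the line bundle with fibers $\Hom(\bC^2/\ell,\ell)$, which is $\mathcal{O}_{\bP^1}(-2)$. By \eqref{fan}, the union $U\subset X$ of the two affine toric charts which cover $D$ is also the total space of $\mathcal{O}_{\bP^1}(-2)$. We identify $U$ with $S_0$, so that $D$ is the zero section.

Put $\rho(B)=|B-B^*|^2$. This function does not change when a Hermitian matrix is added to $B$. For $(\ell,A)\in U$ we have $A^2=0$, so $\rho(A)=2|A|^2$. Hence $N=\{\rho\le2\}\subset U$ is a compact disk bundle over $D$. Since $\bT$ is a compact subset of $U\setminus D$, we may rescale the identification along the fibers so that $N\cap\bT=\emptyset$.

\smallskip
{\em Step 2: two parametrizations of one submanifold.} Choose a smooth function $\chi:\bR\to[0,1]$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put $\lambda_t(B)=t\chi(\rho(B))$. Let $H_\ell\in\fg$ be the Hermitian matrix which is $1$ on $\ell$ and $-1$ on $\ell^\perp$. Define
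\begin{align*}
f_t&:U\to\fg,\qquad f_t(\ell,A)=A+\lambda_t(A)H_\ell,\\
Q_t&=\{B\in\fg\setminus\{0\}:\ \det B=-\lambda_t(B)^2\}.
\end{align*}
Note that $Q_t=Q_{-t}$. We claim that $f_t$ is an embedding of $U$ with image $Q_t$ when $t\ne0$, and that $f_0$ is an embedding of $U\setminus D$ with image $Q_0$.

Indeed, $B=f_t(\ell,A)$ satisfies $\rho(B)=\rho(A)$, so it has the eigenvalue $\lambda_t(A)=\lambda_t(B)$ on $\ell$. It vanishes only if $A=0$ and $t=0$, and otherwise lies in $Q_t$. Conversely, for $B\in Q_t$ the matrix $B-\lambda_t(B)$ has rank one, and the unique preimage of $B$ is given by
$$\ell=\ker(B-\lambda_t(B)),\qquad A=B-\lambda_t(B)H_\ell.$$
If we read $\ell$ as the kernel of one non-zero row of $B-\lambda_t(B)$, these formulas define a smooth map from a neighborhood of $B$ in $\fg$ to $\bP^1\times\fg$. So $f_t$ has smooth local left inverses, which proves the claim.

\smallskip
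{\em Step 3: the structures $J_t$.} For a real subspace $V\subset\fg$, let $P_V:V\to V$ be multiplication by $\sqrt{-1}$ followed by orthogonal projection to $V$. It is skew-adjoint. When it is invertible, $P_V(-P_V^2)^{-1/2}$ is a complex structure on $V$. This structure depends smoothly on $V$, and is the usual one if $V$ is a complex subspace.

The submanifold $Q_t$ is complex where $\rho<1$ and where $\rho>2$, since there its equation is $\det B=-t^2$ and $\det B=0$ respectively. On the compact set $\{1\le\rho\le2\}\subset U$, the maps $f_t$ converge in $C^1$ to the holomorphic immersion $f_0$ as $t\to0$. So for $|t|$ small, $P_V$ is invertible for every tangent space $V$ of $Q_t$, and we get an almost complex structure $I_t$ on $Q_t$. It depends only on the submanifold $Q_t$, so $I_t=I_{-t}$.

For $t\neq0$ put $J_t=f_t^*I_t$. On $U\setminus N$ we have $f_t=f_0$ and hence $J_t=J_0$, so $J_t$ extends by $J_0$ to all of $X$. To see that the family is smooth through $t=0$, cover $U$ by two open sets. On $U\setminus D$, the $f_t$ form a smooth family of immersions, and $J_t=f_t^*I_t$ holds for $t=0$ as well. On $\{\rho<1\}$, the map $f_t$ is the diffeomorphism
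$$h_t:S_0\to S_t,\qquad h_t(\ell,A)=(\ell,A+tH_\ell),$$
followed by the holomorphic projection $S_t\to\fg$. There $J_t$ is the pullback by $h_t$ of the complex structure of $S_t\subset\bP^1\times\fg$, which is smooth in $t$ and equals $J_0$ at $t=0$. Since tameness is an open condition, $J_t$ is $\omega$-tame for $|t|\le\epsilon$ if $\epsilon$ is small enough.

\smallskip
{\em Step 4: the diffeomorphism.} For $0<t\le\epsilon$ put $\phi_t=f_{-t}^{-1}\circ f_t$. This diffeomorphism of $U$ is the identity outside $N$, so it extends to $X$ and satisfies (1). It satisfies (2) because $I_t=I_{-t}$.

As $tH_\ell=-tH_{\ell^\perp}$, the restriction of $\phi_t$ to $D$ is the antipodal map $\ell\mapsto\ell^\perp$. Thus $(\phi_t)_*D=-D$. If $z$ is a sufficiently subdivided relative cycle representing $b$, then $\phi_t(z)-z$ is an absolute cycle in $U$. Since $H_2(U)=\bZ D$, we get $(\phi_t)_*b=b+cD$ for some integer $c$. Finally $\phi_t$ preserves the orientation of $X$, hence intersection numbers, so
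$$b\cdot D=(b+cD)\cdot(-D)=-b\cdot D+2c.$$
Therefore $c=b\cdot D$, which is (3).
\end{proof}

\subsection{Proof of Theorem \ref{thmRefl}}\label{sec_refl}

To apply (F2) we must exclude boundary nodes for small $t$. This is where the semi-Fano condition enters.

\begin{lem}\label{positive}
Let $b$ be the class of a non-constant stable $J_0$-disk. Then $\mu(b)\ge2$. If $\mu(b)=2$, then $b\cdot D_j\ge0$ for every $j$ with $D_j^2\ne-2$.
\end{lem}

\begin{proof}
There are two kinds of non-constant components. A component contained in some $D_j$ is a sphere covering $D_j$ with degree $m\ge1$, and its Maslov index is $2m(D_j^2+2)\ge0$.

Any other component meets every $D_j$ non-negatively, and meets at least one of them positively. For otherwise it would map to $(\bC^*)^2$, and $\log|z_1|$ and $\log|z_2|$ would pull back to harmonic functions which are constant on the boundary, if there is one. By the maximum principle the component would be constant. So by \eqref{maslov} a component of the second kind has Maslov index at least two.

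Since the domain is connected, some non-constant component meets $\bT$, and it is of the second kind. Hence $\mu(b)\ge2$. If equality holds, the components of the first kind cover only $(-2)$-curves. A divisor $D_j$ with $D_j^2\neq-2$ then contains no non-constant component, so $b\cdot D_j\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRefl}]
Apply Proposition \ref{twist} to $D_k$, and let $E$ be the larger of $\omega(b)$ and $\omega(r_k(b))$. There is $\delta\in(0,\epsilon]$ such that, for $|t|\le\delta$, every non-constant stable $J_t$-disk with area at most $E$ and at most two marked points has Maslov index at least two. Otherwise, since Maslov indices are even, there would be such disks with $\mu\le0$ for a sequence $t_\nu\to0$. By (F1), the class of one of them would contain a stable $J_0$-disk. This class has positive area and $\mu\le0$, contrary to Lemma \ref{positive}.

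Let $|t|\le\delta$, and suppose that an element of $\bM_1(b;J_t)$ or of $\bM_1(r_k(b);J_t)$ has a boundary node. Cutting at the node gives two stable disks, with one and two boundary marked points respectively. Neither is constant, because a constant stable disk needs three boundary marked points. Both have area at most $E$, so their Maslov indices add up to at least four. This contradicts $\mu(b)=\mu(r_k(b))=2$.

So $J_t$ is good for both $b$ and $r_k(b)$ when $|t|\le\delta$. Applying (F2), then (F3) with $\phi=\phi_\delta$, and then (F2) again, we obtain
\[
n_b(J_0)=n_b(J_\delta)=n_{r_k(b)}(J_{-\delta})=n_{r_k(b)}(J_0).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmGW}}

Let $G$ be the group of automorphisms of $\pi_2(X,\bT)$ generated by the involutions $r_k$, one for each $(-2)$-curve.

\begin{lem}\label{orbit}
A class is admissible if and only if it lies in the $G$-orbit of a basic disk class.
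\end{lem}

\begin{proof}
If $D_i^2\ne-2$, then $\beta_i\cdot D_k=0$ for every $(-2)$-curve $D_k$, so the orbit of $\beta_i$ is $\{\beta_i\}$.

Suppose that $D_i^2=-2$. Not all of the $D_j$ are $(-2)$-curves, since by \eqref{fan} the $v_j$ would then form a non-constant periodic arithmetic progression. After a cyclic renumbering, the maximal chain of $(-2)$-curves through $D_i$ is thus $D_1,\ldots,D_l$ with $l<d$. In Definition \ref{def_ad} we may always use the maximal chain, by adding terms with $s_k=0$.

For $b=\beta_i+\sum_{k=1}^l s_kD_k$ with arbitrary integers $s_k$, put $s_0=s_{l+1}=0$ and
$$e_k=\begin{cases}s_{k-1}-s_k+1&\text{if }1\le k\le i,\\ s_{k-1}-s_k&\text{if }i<k\le l+1.\end{cases}$$
The map $s\mapsto e$ is a bijection from $\bZ^l$ to the set of vectors in $\bZ^{l+1}$ whose entries have sum $i$. Condition (2) of Definition \ref{def_ad} says exactly that every $e_k$ is $0$ or $1$. The class $\beta_i$ corresponds to $(1,\ldots,1,0,\ldots,0)$, with $i$ ones.

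For $1\le k\le l$ we have
$$b\cdot D_k=\delta_{ik}+s_{k-1}-2s_k+s_{k+1}=e_k-e_{k+1}.$$
So $r_k$ adds $e_k-e_{k+1}$ to $s_k$, which interchanges $e_k$ and $e_{k+1}$. Every other $(-2)$-curve is disjoint from the chain, and its reflection fixes $b$. The orbit of $\beta_i$ therefore corresponds to all permutations of $(1,\ldots,1,0,\ldots,0)$, that is, to all the sequences $s$ satisfying condition (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmGW}]
If $b$ is admissible, then $n_b=1$ by Lemma \ref{orbit}, Theorem \ref{thmRefl} and (F4).

Conversely, suppose that $\mu(b)=2$ and $n_b\ne0$. By Theorem \ref{thmRefl}, every class in the orbit $Gb$ has non-zero invariant. Each of them is therefore represented by a non-constant stable $J_0$-disk, and has positive area.

If $b\cdot D_k<0$ for some $(-2)$-curve $D_k$, replace $b$ by $r_k(b)$. This lowers the area by at least $\min_j\omega(D_j)>0$. So after finitely many such steps we reach a class $b'\in Gb$ with $b'\cdot D_k\ge0$ for all $(-2)$-curves. By Lemma \ref{positive}, $b'\cdot D_j\ge0$ for the remaining divisors too. By \eqref{maslov} the non-negative integers $b'\cdot D_1,\ldots,b'\cdot D_d$ have sum $1$, so $b'$ is a basic disk class. Hence $b$ is admissible by Lemma \ref{orbit}.
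\end{proof}

The proof of Lemma \ref{orbit} also shows that the $i$-th curve in a maximal chain of length $l$ contributes $\binom{l+1}{i}$ terms to $W$. In particular $W$ is a finite sum.

\begin{eg}
For the $(-2)$-curve $D_1$ of $\bF_2$, Theorem \ref{thmRefl} reads
$$n_{\beta_1+sD_1}=n_{\beta_1+(1-s)D_1}.$$
For $s<0$ the left side vanishes by Lemma \ref{positive}, because $(\beta_1+sD_1)\cdot D_2=s$. Only $s=0$ and $s=1$ remain, and both have invariant $1$, as found in \cite{A,FOOO2}.

For a maximal chain $D_1,D_2$ in any $X$, the orbit of $\beta_1$ consists of $\beta_1$, $\beta_1+D_1$ and $\beta_1+D_1+D_2$. With $q_k=e^{-\omega(D_k)}$, it contributes $(1+q_1+q_1q_2)Z_{\beta_1}$ to $W$, in agreement with the tables in \cite{CL}.
\end{eg}

\begin{thebibliography}{99}

\bibitem{At}
M.F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958), 237--244.

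\bibitem{A}
D.~Auroux, \emph{Special Lagrangian fibrations, wall-crossing, and mirror symmetry}, Surv. Differ. Geom., vol.~13, Int. Press, Somerville, MA, 2009, pp.~1--47.

\bibitem{BCHL}
S.~Bardwell-Evans, M.-W.M. Cheung, H.~Hong, and Y.-S. Lin, \emph{Scattering diagrams from holomorphic discs in log Calabi-Yau surfaces}, arXiv:2110.15234.

\bibitem{BL}
J.~Bryan and N.C. Leung, \emph{The enumerative geometry of $K3$ surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000), no.~2, 371--410.

\bibitem{C}
K.~Chan, \emph{A formula equating open and closed Gromov-Witten invariants and its applications to mirror symmetry}, Pacific J. Math. \textbf{254} (2011), no.~2, 275--293.

\bibitem{CL}
K.~Chan and S.-C. Lau, \emph{Open Gromov-Witten invariants and superpotentials for semi-Fano toric surfaces}, Int. Math. Res. Not. IMRN (2014), no.~14, 3759--3789, arXiv:1010.5287.

\bibitem{CLLT}
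K.~Chan, S.-C. Lau, N.C. Leung, and H.-H. Tseng, \emph{Open Gromov-Witten invariants, mirror maps, and Seidel representations for toric manifolds}, Duke Math. J. \textbf{166} (2017), no.~8, 1405--1462, arXiv:1209.6119.

\bibitem{CO}
C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. \textbf{10} (2006), no.~4, 773--814.

\bibitem{Fr}
U.~Frauenfelder, \emph{Gromov convergence of pseudoholomorphic disks}, J. Fixed Point Theory Appl. \textbf{3} (2008), no.~2, 215--271.

\bibitem{FOOO}
K.~Fukaya, Y.-G. Oh, H.~Ohta, and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction, Parts I and II}, AMS/IP Stud. Adv. Math., vol.~46, Amer. Math. Soc. and Int. Press, 2009.

\bibitem{FOOO1}
\bysame, \emph{Lagrangian Floer theory on compact toric manifolds. I}, Duke Math. J. \textbf{151} (2010), no.~1, 23--174.

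\bibitem{FOOO2}
\bysame, \emph{Toric degeneration and nondisplaceable Lagrangian tori in $S^2\times S^2$}, Int. Math. Res. Not. IMRN (2012), no.~13, 2942--2993, arXiv:1002.1660.

\bibitem{FOOO3}
\bysame, \emph{Construction of Kuranishi structures on the moduli spaces of pseudo holomorphic disks: I and II}, arXiv:1710.01459 and arXiv:1808.06106.

\bibitem{F}
W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud., vol.~131, Princeton Univ. Press, 1993.

\bibitem{G}
A.~Gathmann, \emph{Gromov-Witten invariants of blow-ups}, J. Algebraic Geom. \textbf{10} (2001), no.~3, 399--432.

\bibitem{GP}
L.~G\"ottsche and R.~Pandharipande, \emph{The quantum cohomology of blow-ups of $\bP^2$ and enumerative geometry}, J. Differential Geom. \textbf{48} (1998), no.~1, 61--90.

\bibitem{H}
J.~Hu, \emph{Gromov-Witten invariants of blow-ups along points and curves}, Math. Z. \textbf{233} (2000), no.~4, 709--739.

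\bibitem{LLW}
S.-C. Lau, N.C. Leung, and B.~Wu, \emph{A relation for Gromov-Witten invariants of local Calabi-Yau threefolds}, Math. Res. Lett. \textbf{18} (2011), no.~5, 943--956.

\bibitem{LLW2}
\bysame, \emph{Mirror maps equal SYZ maps for toric Calabi-Yau surfaces}, Bull. Lond. Math. Soc. \textbf{44} (2012), no.~2, 255--270.

\bibitem{Se}
P.~Seidel, \emph{Lectures on four-dimensional Dehn twists}, Symplectic 4-manifolds and algebraic surfaces, Lecture Notes in Math., vol.~1938, Springer, 2008, pp.~231--267.

\bibitem{Sl}
P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math., vol.~815, Springer, 1980.

\bibitem{Sun}
Y.~Sun, \emph{$A_n$-type surface singularity and nondisplaceable Lagrangian tori}, arXiv:1710.11221.

\end{thebibliography}

\end{document}
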